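\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{SSL}{Sauer--Shelah Lemma}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Ex}{\mathbb E}
\newcommand{\Fc}{\mathcal F}
\newcommand{\D}{\mathsf D}
\newcommand{\dd}{\mathsf d}
\newcommand{\h}{\mathsf h}
\newcommand{\ep}{\varepsilon}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}
\title{The Weighted Gao Theorem for Short Lengths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a finite abelian group of exponent $m\geq 2$, let $A\subseteq\Z$ be nonempty, and let $\D_A(G)$ be the $A$-weighted Davenport constant. By a theorem of Grynkiewicz, Marchan and Ordaz, if $n\geq |G|$ is a multiple of $m$, then any $n+\D_A(G)-1$ terms from $G$ include $n$ terms having an $A$-weighted sum equal to zero. We prove this for all multiples $n\geq c\,m\log|G|$ of $m$, where $c$ is an absolute constant. For each fixed exponent, this is the correct order of magnitude. In particular, taking $A=\{1\}$, a conjecture of Gao, Han, Peng and Sun holds up to a constant factor for groups of bounded exponent. In the same range, we show that the weighted $n$-sums contain a whole coset of a subgroup $H$ such that all but $c\,m\log|G|$ terms lie in one $H$-coset.
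\end{abstract}

\maketitle

\section{Introduction}
Our notation is mostly that of \cite{GMO} and is explained in Section 2. Logarithms are natural.

Let $G$ be a finite abelian group of exponent $m\geq2$. Its \emph{Davenport constant} $\D(G)$ is the least length forcing a sequence over $G$ to have a nonempty zero-sum subsequence. For a positive multiple $n$ of $m$, let $\mathsf s_n(G)$ be the least length forcing a zero-sum subsequence with exactly $n$ terms. Gao \cite{Gao} proved that
\begin{equation}\label{gao}
\mathsf s_n(G)=n+\D(G)-1
\end{equation}
when $n\geq|G|$. The formula fails when $n<\D(G)$, as one sees by appending $n-1$ zeros to a minimal zero-sum sequence of length $\D(G)$. Gao, Han, Peng and Sun \cite{GHPS}, following \cite{GT} and \cite{Ku}, conjectured that it holds for all multiples $n\geq \D(G)$ of $m$. Progress has mainly concerned $p$-groups. For instance, the conjecture is known for $C_2^r$ \cite{Si} and for $C_q^3$ with $q$ a prime power (see \cite{ZZ}), and He \cite{He} proved \eqref{gao} for $p$-groups when $n/m\geq p+\lceil \D(G)/m\rceil$ and $p$ is large in terms of $\D(G)/m$.

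Now allow each chosen term to be multiplied by a weight from a nonempty set $A\subseteq\Z$. This gives the constants $\D_A(G)$ and $\mathsf s_{A,n}(G)$, and the set $\Sigma_n(A,S)$ of weighted $n$-term sums of a sequence $S$. Extending work of Adhikari and Chen \cite{AC} and of Yuan and Zeng \cite{YZ}, Grynkiewicz, Marchan and Ordaz \cite{GMO} proved the weighted form of \eqref{gao} for $n\geq|G|$. They deduced it from a structure theorem, whose main assertion is as follows. If $\gcd(A)=1$, $n\geq|G|$ and $|S|\geq n+\D_A(G)-1$, then there are $H\leq G$ and $\alpha,\beta\in G$ such that $\Sigma_n(A,S)$ is $H$-periodic and contains $n\beta$, while all but at most $\max\{0,|G/H|-2\}$ terms $s$ of $S$ satisfy $s\in\alpha+H$ and $A\cdot s\subseteq\beta+H$.

That proof rests on bounds of Kneser type, which need about $|G|$ terms to fill the group. We show that about $m\log|G|$ terms are enough, with no increase in the surplus $\D_A(G)-1$.

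\begin{theorem}\label{main}
There is an absolute constant $c$ with the following property. Let $G$ be a finite abelian group of exponent $m\geq2$, let $A\subseteq\Z$ be nonempty with $\gcd(A)=1$, let $n$ be an integer, and let $S\in\Fc(G)$. Suppose
$$n\geq c\,m\log|G|\qquad\mbox{and}\qquad |S|\geq n+\D_A(G)-1.$$
Then there exist $H\leq G$, $\alpha,\beta\in G$ and $S'|S$ such that
\begin{gather*}
|S'|>|S|-c\,m\log|G|,\\
s\in\alpha+H\quad\mbox{and}\quad A\cdot s\subseteq\beta+H\quad\mbox{for every term $s$ of $S'$},\\
n\beta+H\subseteq\Sigma_n(A,S).
\end{gather*}
\end{theorem}

If $\gcd(A)=d>1$, we may divide the weights by $d$ and multiply the terms by $d$. This changes no weighted sum, and $\D_{A/d}(d\cdot G)=\D_A(G)$. The case $d\cdot G=\{0\}$, which includes $A=\{0\}$, is trivial. Also, appending $n-1$ zeros to a longest sequence without a weighted zero-sum gives $\mathsf s_{A,n}(G)\geq n+\D_A(G)-1$. We thus obtain the following.

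\begin{corollary}\label{cor}
Let $G$ be a finite abelian group of exponent $m\geq2$, let $A\subseteq\Z$ be nonempty, and let $n\geq c\,m\log|G|$. Then $\Sigma_n(A,S)$ meets $n\cdot G$ for every $S\in\Fc(G)$ with $|S|\geq n+\D_A(G)-1$. In particular, if $m|n$, then
$$\mathsf s_{A,n}(G)=n+\D_A(G)-1.$$
\end{corollary}

\begin{corollary}
Under the hypotheses of Theorem \ref{main}, either $\Sigma_n(A,S)=G$, or fewer than $c\,m\log|G|$ terms of $S$ lie outside some coset of a proper subgroup.
\end{corollary}

Since \eqref{gao} fails for $n<\D(G)$, and $\D(G)>\log_2|G|$, the threshold in Corollary \ref{cor} has the best possible order for every fixed exponent, whether or not it is a prime power. To our knowledge this is new even for $A=\{1\}$. For $G=C_m^r$, the range $n/m\geq m^{r-1}$ of \cite{Gao} and \cite{GMO} becomes $n/m\geq c\,r\log m$, while $n/m>r/2$ is necessary for \eqref{gao}.

We do not reach a threshold $c\,\D(G)$ with $c$ independent of the exponent. Nor do we extend the periodicity of the whole set $\Sigma_n(A,S)$, or the bound $|G/H|-2$, to the new range. No attempt is made to optimize $c$.

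The surplus in Theorem \ref{main} leaves no room for error: we must cover a coset of a subgroup $K$ while discarding at most $\dd^*(K)$ terms. The next theorem does this, and its proof takes up most of the paper.

\begin{theorem}\label{key}
There is an absolute constant $C$ with the following property. Let $G$ be a nontrivial finite abelian group, let $m\geq\exp(G)$ be an integer, and let $S\in\Fc(G)$ satisfy $\h(S)\leq m$ and $|S|\geq Cm\log|G|$. Then there exist a nontrivial subgroup $K\leq G$, a subsequence $U|S$ with $|U|\leq 3Cm\log|K|$, and an integer $\ell\leq\dd^*(K)$, such that $\Sigma_\ell(U)$ contains a $K$-coset.
\end{theorem}

In outline, an entropy argument shows that $S$ has almost as many short subsums as a basis of $G$ with unlimited repetition. Discarding some of these subsums lets us treat certain terms as if they were repeated. The small losses are then recovered, either from relations among the terms (Lemma \ref{circuit}) or, when there are few relations, from the many terms that are congruent modulo a small subgroup (Lemma \ref{classes}).

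Several ingredients come from earlier work. The case $f(n)=n-1$ of Lemma \ref{major} is well known; compare \cite{KL}. Lemma \ref{char} uses the character covering method of van Emde Boas and Kruyswijk \cite{EK}; group ring identities were applied to additive bases in a related way by Nagy, Pach and Tomon \cite{NPT}. Lemma \ref{sample} is modeled on Karger's counting and sampling of cuts \cite{Ka}. The integration in Lemma \ref{volume} follows Gross's derivation of hypercontractivity \cite{Gr}. Growing a set of subsums by a term that translates it far from itself goes back to Erd\H{o}s and Heilbronn \cite{EH}. The last step in the proof of Theorem \ref{main} is the extension argument of \cite{GMO}.

\section{Notation and Preliminaries}

\subsection{Groups and Sumsets}
Groups are abelian and written additively. We write $X+Y$ for a sumset, $A\cdot g=\{ag\mid a\in A\}$ and $n\cdot G=\{ng\mid g\in G\}$. If $G$ has invariant factors $m_1|\ldots|m_r$, then $\dd^*(G)=\sum(m_i-1)$. We let $\Omega(G)$ be the number of prime factors of $|G|$, with multiplicity, so that
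$$\Omega(G)\log2\leq\log|G|\leq\Omega(G)\log\exp(G).$$

A family of group elements is \emph{redundant} if some member lies in the subgroup generated by the others, and \emph{irredundant} otherwise. Given $b_1,\ldots,b_t\in G$, put $K_v=\la b_1,\ldots,b_v\ra$. The \emph{indices} of the family are the numbers $n_v=|K_v/K_{v-1}|$. Each $x\in K_t$ has a unique expansion $x=\sum c_v(x)b_v$ with $0\leq c_v(x)<n_v$, and we put $\|x\|=\sum c_v(x)$.

\subsection{Sequences and Subsequence Sums}
The set of sequences (finite multisets) over $G$ is $\Fc(G)$, written multiplicatively. Thus $U|S$ means that $U$ is a subsequence of $S$, and $SU^{-1}$ consists of the remaining terms. The length, sum and maximum multiplicity of $S$ are $|S|$, $\sigma(S)$ and $\h(S)$. We put
$$\Sigma_n(A,S)=\Big\{\sum_{i=1}^na_is_i\;\Big|\;a_i\in A,\ s_1\cdots s_n\mbox{ is a subsequence of }S\Big\},$$
and $\Sigma_n(S)=\Sigma_n(\{1\},S)$. The set of all subsums, including the empty sum, is $\Sigma_{\geq0}(S)$.

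\subsection{Counting by Length}
For $g\in G$, let $\tilde g=(g,1)\in G\oplus\Z$, and define $\tilde S$ termwise. Then $(x,\ell)\in\Sigma_{\geq0}(\tilde S)$ means $x\in\Sigma_\ell(S)$. Put $[n]_z=(1-z^n)/(1-z)$, and $[\infty]_z=1/(1-z)$ when $z<1$. For $0<z<1$ and finite, nonempty $X\subseteq G\times\N_0$, define
$$\Phi(X)=\sum_{(x,\ell)\in X}z^\ell,\qquad \gamma_X(g)=\frac{\Phi((X+\tilde g)\setminus X)}{\Phi(X)}\in[0,1],\qquad Z(G)=[\infty]_z\prod_{i=1}^r[m_i]_z.$$
Note that $\Phi(X)\leq|G|Z(G)$. Also $Z(K)\leq Z(G)$ for $K\leq G$, since the $j$-th largest invariant factor of $K$ divides that of $G$.

\subsection{Preliminary Results}
Write $\dd_A(G)=\D_A(G)-1$ and $\dd(G)=\D(G)-1$. The bound $\D(G)\leq m(1+\log(|G|/m))$, where $m=\exp(G)$, is proved in \cite{EK} and \cite[Theorem 1.1]{AGP}. Together with the standard lower bound, it gives
\begin{equation}\label{dav}
\dd^*(G)\leq\dd(G)\leq \exp(G)\log|G|.
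\end{equation}
By \cite[Lemma 3.1]{GMO}, for $H\leq G$ we have
\begin{equation}\label{super}
\dd_A(H)+\dd_A(G/H)\leq\dd_A(G).
\end{equation}

\begin{SSL}[\cite{Sa}]
If a family of subsets of $[1,N]$ has more than $\sum_{i\leq t}\binom Ni$ members, then there is a set $F$ with $|F|>t$ such that every subset of $F$ is the intersection of $F$ with a member of the family.
\end{SSL}

We also use Karamata's inequality, the Chernoff bound, and the chain rule for the Shannon entropy $\Ent$. A \emph{$p$-random} subset $R$ of a finite set contains each element independently with probability $p$. For any set function $f$,
\begin{equation}\label{russo}
\frac{d}{dp}\,\Ex f(R)=\sum_i\Ex\big(f(R\cup\{i\})-f(R\setminus\{i\})\big).
\end{equation}

\section{The Proof}

Throughout, $C$ is a sufficiently large absolute integer constant, $m\geq2$ is an integer, and
$$k=Cm,\qquad\eta=k^{-13},\qquad\theta=2m/\log m.$$
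All implied constants are absolute. We will use that $\log k\leq(1+2\log C)\log m$, and that $n\leq\theta\log n$ for integers $2\leq n\leq m$. Seven lemmas precede the proofs of the two theorems.

\begin{lemma}\label{major}
Let $G$ have invariant factors $m_1,\ldots,m_r$ and a series of subgroups with cyclic quotients of orders $n_1,\ldots,n_t$. If $f(1)=0$ and $u\mapsto f(e^u)$ is convex for $u\geq0$, then $\sum f(n_v)\leq\sum f(m_i)$. In particular, $\sum(n_v-1)\leq\dd^*(G)$. Hence $\Omega(G)\leq\dd^*(G)$, and $\dd^*(H)+\dd^*(G/H)\leq\dd^*(G)$ for $H\leq G$.
\end{lemma}

\begin{proof}
Pad both lists with ones to a common length. Let $N_j$ and $M_j$ be the products of the $j$ largest $n_v$ and of the $j$ largest $m_i$, and let $d$ be the $j$-th largest $m_i$. The kernel of multiplication by $d$ has order $d^j|G|/M_j$. Along the series, its order is at most $\prod\min\{d,n_v\}\leq d^j|G|/N_j$. Thus $N_j\leq M_j$, with equality for the full products. Now apply Karamata's inequality to the logarithms.
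\end{proof}

\begin{lemma}\label{char}
Let $\exp(G)\leq m$ and let $B_1,\ldots,B_N\subseteq G$ be nonempty. Then there are $H\leq G$, a set $I\subseteq[1,N]$ with $|I|\leq m\log|G|$, and two-element sets $P_i\subseteq B_i$ for $i\in I$, such that $\sum_{i\in I}P_i$ contains an $H$-coset and $B_j-B_j\subseteq H$ for all $j\notin I$.
\end{lemma}

\begin{proof}
Start with $I=\emptyset$ and $f=1$ in the group algebra $\mathbb C[G]$, with basis $(\mathsf x^g)_{g\in G}$. Let $Y$ be the set of characters $\chi$ with $\chi(f)\neq0$. Suppose $\chi(g-g')$ is not constant on $Y$ for some $j\notin I$ and $g,g'\in B_j$, and let $\zeta$ be its most frequent value. Add $j$ to $I$, put $P_j=\{g,g'\}$, and multiply $f$ by $\mathsf x^g-\zeta\mathsf x^{g'}$. Then $Y$ stays nonempty, and $|Y|$ is multiplied by at most $1-1/m$. So the process stops after at most $m\log|G|$ steps.

At the end, $\mathsf x^{g-g'}f$ is a scalar multiple of $f\neq0$ whenever $j\notin I$ and $g,g'\in B_j$. The support of $f$ lies in $\sum_{i\in I}P_i$, and we take $H$ to be its stabilizer.
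\end{proof}

\begin{lemma}\label{homog}
Let $\exp(G)\leq m$ and let $B_1,\ldots,B_N\subseteq G$ all contain $0$. Then there are $H\leq G$ and $I\subseteq[1,N]$ with $|I|\leq500m\log|G|$ such that $H\subseteq\sum_{i\in I}B_i$ and $B_j\subseteq H$ for all $j\notin I$.
\end{lemma}

\begin{proof}
We first claim that, for $G$ nontrivial, any sequence of at least $100m\log|G|$ nonzero terms has a subsequence $U$ such that $K\subseteq\Sigma_{\geq0}(U)$ and $|U|\leq500m\log|K|$ for some nontrivial $K\leq G$.

Use induction on $|G|$, and let $U$ consist of $M=\lceil100m\log|G|\rceil$ of the terms. By \eqref{dav}, every set of positions in $U$ becomes zero-sum after deleting at most $M/100$ positions. The number of zero-sum sets of positions is therefore at least
$$2^M\Big/\sum_{i\leq M/100}\binom Mi\geq2^{0.91M}>2^{0.82M}\geq\sum_{i\leq M/4}\binom Mi.$$
The Sauer--Shelah Lemma gives $F|U$ with $|F|>M/4$ and $-\Sigma_{\geq0}(F)\subseteq\Sigma_{\geq0}(UF^{-1})$. Apply Lemma \ref{char} to the sets $\{0,g\}$, with $g$ running over the terms of $F$. It shows that $\Sigma_{\geq0}(F)$ contains a coset $x+K$, where $K$ contains more than $M/5$ terms. So $K$ is nontrivial, and $K\subseteq\Sigma_{\geq0}(U)$ because $-x\in\Sigma_{\geq0}(UF^{-1})$. If $M\leq500m\log|K|$, we are done. Otherwise $K$ is proper, and the induction hypothesis applies to the terms in $K$. This proves the claim.

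Now start with $H=\{0\}$ and $I=\emptyset$. While $H\neq G$ and at least $100m\log|G/H|$ indices $j\notin I$ have $B_j\not\subseteq H$, choose an element from each such $B_j\setminus H$ and apply the claim in $G/H$. This replaces $H$ by a larger subgroup $H'$ and adds at most $500m\log|H'/H|$ indices to $I$. At the end, add to $I$ all remaining $j$ with $B_j\not\subseteq H$.
\end{proof}

\begin{lemma}\label{sample}
There is an absolute constant $c_0$ with the following property. Let $a\geq1$, $T\in\N$, $0<\delta\leq1/2$ and $\kappa\geq c_0^2aT\log^2(2aT/\delta)$. Let $D_1,\ldots,D_N$ be subgroups of $G$ with $\Omega(D_i)\leq a$, and suppose that
$$w(H):=|\{i\mid D_i\not\leq H\}|\geq\kappa\,\Omega(G/H)\quad\mbox{for all }H\leq G.$$
Then $[1,N]$ has a partition into $T$ parts such that, whenever $w(H)\geq\delta N$, each part contains at least $w(H)/(2T)$ indices $i$ with $D_i\not\leq H$.
\end{lemma}

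\begin{proof}
It suffices to consider proper subgroups $H$ generated by some of the $D_i$. We count those having a given value $w(H)=w\geq\max\{\kappa,\delta N\}$. Put $\lambda=\log(2aT/\delta)>1$ and $p=1/(c_0aT\lambda)$. Let $R\subseteq[1,N]$ be $p$-random, and write $D_R=\sum_{i\in R}D_i$. By \eqref{russo}, the function $u(p)=\Ex\,\Omega(G/D_R)$ satisfies $-u'\geq\Ex\,w(D_R)\geq\kappa u$. Since $\Omega(G)\leq N\leq w/\delta$, we get, for large $c_0$,
$$u(p)\leq e^{-c_0\lambda}w/\delta\leq apw.$$

Fix $H$ and let $R'=\{i\in R\mid D_i\leq H\}$. Then $\Omega(H/D_{R'})\leq\Omega(G/D_R)+a|R\setminus R'|$, and the right side has mean at most $2apw$. Hence $\Omega(H/D_{R'})\leq j:=4apw$ with probability at least $1/2$. This event is independent of the event $R=R'$, whose probability is $(1-p)^w\geq e^{-2pw}$. When both occur, $H$ is generated by $D_R$ and at most $j$ further $D_i$. For a given $R$, at most $(eN/j)^j$ subgroups arise in this way. The number of subgroups being counted is therefore at most
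$$2e^{2pw}(eN/j)^j\leq2\exp\Big(2pw+\frac{4w}{c_0T\lambda}\log\frac{ec_0T\lambda}{4\delta}\Big)\leq2e^{w/(16T)}.$$

Assign the indices to the parts uniformly and independently. By the Chernoff bound, a given part fails for a given $H$ with probability at most $e^{-w/(8T)}$. The total probability of failure is at most $\sum_{w\geq\kappa}2Te^{-w/(16T)}\leq34T^2e^{-\kappa/(16T)}<1$.
\end{proof}

The next lemma shows that a relation among generators shortens expansions, in the sense of an exponential moment.

\begin{lemma}\label{circuit}
Let $\exp(G)\leq m$ and $y=e^{1/m}$. Let $g,b_1,\ldots,b_t$ be distinct nonzero elements forming a minimal redundant family, with $G=\la b_1,\ldots,b_t\ra$. Let $n_1,\ldots,n_t$ be the indices of $b_1,\ldots,b_t$, and let $\lambda(x)$ be the least length of a subsequence of $gb_1^m\cdots b_t^m$ with sum $x$. Then
$$\sum_{x\in G}y^{\lambda(x)}\leq\exp\Big(-\frac{\Omega(G)}{200m^5}\Big)\prod_{v=1}^t[n_v]_y.$$
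\end{lemma}

\begin{proof}
Let $\rho$ be the ratio of the sum to the product, and note that $[n_v]_y\leq en_v$. Since $\Omega(G)\leq tm$, it suffices to prove $\rho\leq\exp(-t/(200m^4))$.

Suppose $t\leq24m$. Consider the quotient of $G$ by $\la b_v\mid v\leq t-2\ra$, which is generated by the last two $b_v$ (by $b_1$ if $t=1$). Our hypotheses imply that the expansion of $g$ in this quotient has length at least $2$. Replace that expansion by the single term $g$. The sum of $y^{\rm length}$ over the quotient, which was at most $(em)^2$, drops by at least $y^2-y\geq1/m$. Completing these expansions with $b_1,\ldots,b_{t-2}$ gives $\rho\leq1-1/(8m^3)$, which suffices.

Suppose $t>24m$. We have $\lambda(x)\leq\frac12(1+\|x\|+\|x-g\|)$. By minimality, every expression for $g$ in the $b_v$ involves all of them, so $c_v(x)\neq c_v(x-g)$ for all $x$ and $v$. Once the coordinates of $x$ above $v$ are fixed, $c_v(x-g)$ is a function of $c_v(x)$ alone. This function is thus a permutation $\pi$ of $[0,n_v-1]$ without fixed points, and
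$$\sum_jy^{(j+\pi(j))/2}=[n_v]_y-\frac12\sum_j\big(y^{j/2}-y^{\pi(j)/2}\big)^2\leq[n_v]_y-\frac{n_v}{8m^2}\leq\Big(1-\frac1{24m^2}\Big)[n_v]_y.$$
Summing over $c_1(x)$, then over $c_2(x)$, and so on, we obtain
$$\rho\leq\exp\Big(\frac1{2m}-\frac t{24m^2}\Big)\leq\exp\Big(-\frac t{48m^2}\Big).\qedhere$$
\end{proof}

\begin{lemma}\label{classes}
Let $\exp(G)\leq m$, let $S\in\Fc(G)$ with $\h(S)\leq m$, and let $H_0\leq G$ be nontrivial. Suppose there is an irredundant family of at least $k^5\Omega(H_0)$ cosets in $G/H_0$, each containing at least $2m+2$ terms of $S$. Then the conclusion of Theorem \ref{key} holds for $S$.
\end{lemma}

\begin{proof}
Choose $2m+2$ terms from each of these cosets, and call them a \emph{class}. The differences within class $v$ generate a subgroup $D_v\leq H_0$ with $1\leq\Omega(D_v)\leq k^2$. Let $H_1\leq H_0$ be minimal among the nontrivial subgroups containing $D_v$ for at least $k^5\Omega(H_1)$ classes. Put $\omega=\Omega(H_1)$, keep exactly $k^5\omega$ such classes, and let $U$ be their product. By minimality,
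$$w(W):=|\{v\mid D_v\not\leq W\}|\geq k^5\Omega(H_1/W)\quad\mbox{for all }W\leq H_1.$$
Apply Lemma \ref{sample} with $a=k^2$, $T=4$ and $\delta=1/(10k^5)$. It splits the classes into four parts whose corresponding counts $w_j$ satisfy $w(W)\leq\max\{\omega/10,\,8w_j(W)\}$ for all $W$ and $j$.

Apply Lemma \ref{char} to the classes of the first part, each translated into $H_1$. We obtain at most $k^2\omega$ pairs whose sumset contains a coset of a subgroup $W'$ with $w_1(W')\leq k^2\omega$. Hence $w(W')\leq 8k^2\omega$ and $\Omega(H_1/W')\leq8\omega/k^3$. Apply Lemma \ref{char} again, to the second part and in $H_1/W'$. This needs at most $8\omega/k$ further pairs. All these pairs together form \emph{system $1$}. Their sumset contains a coset of a subgroup $W_1\leq H_1$ with $w_2(W_1)\leq8\omega/k$, and so $w(W_1)\leq\omega/10$. The other two parts likewise give \emph{system $2$} and a subgroup $W_2$.

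Let $W=W_1\cap W_2$, and call $v$ \emph{good} if $D_v\leq W$ and \emph{bad} otherwise. There are at most $\omega/5$ bad classes. Thus $\Omega(H_1/W)\leq\omega/5$, and $\dd^*(W)\geq\Omega(W)\geq\omega/5$. For $i=1,2$, choose a sequence $U_i$ with one term from each pair of system $i$, such that the sumset of that system contains $\sigma(U_i)+W$. Let $J_i$ be the set of good classes used by system $i$, and let $V_i|U_i$ consist of the terms from bad classes.

Each system uses at most $2k^2\omega$ classes, so some good class $u$ is used by neither. Translate $S$ so that class $u$ lies in $W$. Let $J$ be the set of the other good classes, and pick a term $b_v$ in each $v\in J$. The $b_v$ are irredundant modulo $W$, because subtracting one member of an irredundant family from the others leaves an irredundant family. Put $K=W+\la b_v\mid v\in J\ra$, use the $b_v$ to define indices and coordinates in $K/W$, and let
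$$d=\sum_{v\in J}(n_v-1),\qquad\ell=d+|V_1V_2|.$$
By Lemma \ref{major}, $\ell\leq\dd^*(K/W)+\dd^*(W)\leq\dd^*(K)$. Also $\Omega(K)\geq|J|\geq k^5\omega/2$, so $|U|\leq6m\,\Omega(K)\leq3k\log|K|$.

We show that $\sigma(V_1V_2)+K\subseteq\Sigma_\ell(U)$. Let $x\in K$ and $x_i=x-\sum_{v\in J_i}b_v$. By irredundancy, $c_v(x_1)\neq c_v(x_2)$ for every $v$ in the disjoint union $J_1\cup J_2$. Hence $\|x_1\|+\|x_2\|\leq2d-|J_1|-|J_2|$, and by symmetry we may assume $\|x_1\|+|J_1|\leq d$.

Each class has at least $2m$ terms outside the pairs. From these, take $c_v(x_1)$ terms of each class $v\in J$. Then take $d-\|x_1\|-|J_1|$ more, as blocks of $m$ terms from distinct classes in $J$ together with fewer than $m$ terms of class $u$. These extra terms have sum in $W$. Finally take $V_2$ and one term from each pair of system $1$. We have taken $\ell$ terms, and as the last choice varies, their sum takes every value in $x+\sigma(V_1V_2)+W$.
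\end{proof}

\begin{lemma}\label{volume}
Let $\exp(G)=m$ and $L=\log|G|$. Suppose $S\in\Fc(G)$ has at least $\frac k{16}\log|G/H|$ terms outside every $H$-coset, for each $H\leq G$ with $\log|G/H|\geq\eta L$. Then, for $z=e^{-1/m}$,
$$\log\Phi(\Sigma_{\geq0}(\tilde S))\geq\log Z(G)-4\eta L.$$
\end{lemma}

\begin{proof}
We let $z=e^{-\ep}$ vary. Put $t_0=2\log(1/\eta)$ and $\psi(t)=\log(1-e^{-t})-t/(e^t-1)$, with $\psi(\infty)=0$. The distribution proportional to $z^j$ on the integers $0\leq j<n$ has entropy
$$h(n)=(1-\ep\partial_\ep)\log[n]_z=\psi(\ep n)-\psi(\ep).$$
The function $t\psi'(t)=(t/2)^2/\sinh^2(t/2)$ is decreasing, with values in $(0,1)$. So $h(e^u)$ is increasing and concave in $u$, and $h(n)-h(a)\leq\log(n/a)$ for $a\leq n$. Moreover $-\psi(t)\leq(1+t)/(e^t-1)$, whence
$$[a]_z(h(\infty)-h(a))\leq(1+\ep a)(1+1/\ep)z^a.$$
For $1\leq a\leq n<\infty$, it follows that
\begin{align}
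[a]_z(h(n)-h(a))&\leq2n(1+\ep)z^a,\label{fin}\\
[a]_z(h(\infty)-h(a))&\leq(1+t_0)(1+1/\ep)z^a+\eta[a]_z.\label{inf}
\end{align}
Indeed, the preceding bound gives \eqref{fin} if $\ep n\geq1$, and otherwise $a\log(n/a)\leq n/e\leq nz^a$. It gives \eqref{inf} if $\ep a\leq t_0$, and otherwise $-\psi(\ep a)\leq\eta$.

\smallskip
\emph{An entropy inequality.} Let $X\subseteq G\times\N_0$ be finite and nonempty, and let $\xi$ take each value $(x,\ell)\in X$ with probability $z^\ell/\Phi(X)$. Write $\gamma=\gamma_X$, and let $\Gamma_X$ be the sum of $\gamma(g)$ over the terms of $S$. We claim that
\begin{equation}\label{ent}
\Ent(\xi)\geq h(\infty)+\sum_{i=1}^rh(m_i)-3\eta L-B(\ep)\Gamma_X,
\end{equation}
where the $m_i$ are the invariant factors of $G$ and
$$B(\ep)=\frac{16}k\Big(2\theta(1+\ep)+\frac{(1+t_0)(1+1/\ep)}L\Big).$$

Let $b_0$ be a term of $S$ minimizing $\gamma$, and let $K_0=\{0\}$. While $\log|G/K_{v-1}|\geq\eta L$, let $b_v$ minimize $\gamma$ among the terms outside $b_0+K_{v-1}$, and put $K_v=K_{v-1}+\la b_v-b_0\ra$ and $n_v=|K_v/K_{v-1}|$. Given $u\geq0$, consider the first $v\geq1$ with $\gamma(b_v)>u$, if there is one. Every term outside $b_0+K_{v-1}$ has $\gamma>u$, so at least $\frac k{16}\sum_{j\geq1,\,\gamma(b_j)>u}\log n_j$ terms do. Integrating over $u$, and also using $|S|\geq kL/16$, we get
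\begin{equation}\label{greedy}
\sum_{v\geq1}n_v\gamma(b_v)\leq\theta\sum_{v\geq1}\gamma(b_v)\log n_v\leq\frac{16\theta}k\Gamma_X,\qquad\gamma(b_0)\leq\frac{16}{kL}\Gamma_X.
\end{equation}

Let $\Lambda_v=\la\tilde b_0,\ldots,\tilde b_v\ra$ and $\Lambda_{-1}=\{0\}$. The order of $\tilde b_v$ modulo $\Lambda_{v-1}$ is $n_v$, where $n_0=\infty$. By the chain rule,
$$\Ent(\xi)\geq\sum_{v\geq0}\Ent(\xi+\Lambda_{v-1}\mid\xi+\Lambda_v).$$
For fixed $v$, split $X$ into maximal progressions of difference $\tilde b_v$. Cut each, from its start, into pieces of $n_v$ points and possibly one last, shorter piece. The piece containing $\xi$ determines $\xi+\Lambda_v$. Conditioned on a piece of $a$ points, $\xi+\Lambda_{v-1}$ has entropy $h(a)$. A short piece starting at $(x,\ell)$ has weight $z^\ell[a]_z$, and is followed by its own point of $(X+\tilde b_v)\setminus X$, of weight $z^{\ell+a}$. So by \eqref{fin} and \eqref{inf}, the $v$-th conditional entropy is at least
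\begin{align*}
&h(n_v)-2n_v(1+\ep)\gamma(b_v)&&\mbox{if }v\geq1,\\
&h(\infty)-(1+t_0)(1+1/\ep)\gamma(b_0)-\eta&&\mbox{if }v=0.
\end{align*}
Complete the series $(K_v)$ to $G$ by cyclic steps. As $h(n)\leq\log n$, Lemma \ref{major} with $f=-h$ gives $\sum_{v\geq1}h(n_v)\geq\sum h(m_i)-\eta L$. Now \eqref{ent} follows from \eqref{greedy} and $\eta\leq2\eta L$.

\smallskip
\emph{Integration.} Let $R$ be a $p$-random subsequence of $S$, let $X=\Sigma_{\geq0}(\tilde R)$, and put
$$F(p,\ep)=\Ex\log\Phi(X)-\log Z(G).$$
Adding a term $g$ replaces a set $X'$ by $X''=X'+\{0,\tilde g\}$, and raises $\log\Phi$ by $\log(1+\gamma_{X'}(g))\geq\gamma_{X'}(g)/2$. Also $\gamma_{X''}(g)\leq\gamma_{X'}(g)$, because $(X''+\tilde g)\setminus X''\subseteq\tilde g+((X'+\tilde g)\setminus X')$. Thus \eqref{russo} gives $\partial_pF\geq\frac12\Ex\,\Gamma_X$. Since $\Ent(\xi)=(1-\ep\partial_\ep)\log\Phi(X)$, inequality \eqref{ent} yields
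\begin{equation}\label{pde}
F-\ep\,\partial_\ep F\geq-3\eta L-2B(\ep)\,\partial_pF.
\end{equation}
For $1/m\leq\ep\leq t_0$, let $p(\ep)=\int_\ep^{t_0}2B(u)\,du/u$. As $t_0=26\log k$ and $L\geq\log m$,
$$p(1/m)=O\Big(\frac{(m+\log k)\log k}{k\log m}\Big),$$
which is less than $1$ for large $C$. By \eqref{pde}, the derivative of $F(p(\ep),\ep)/\ep$ is at most $3\eta L/\ep^2$. Therefore
$$mF(p(1/m),1/m)\geq F(0,t_0)/t_0-3\eta Lm.$$
Here $F(0,t_0)\geq(r+1)\log(1-\eta^2)\geq-\eta L$, so $F(p(1/m),1/m)\geq-4\eta L$. The lemma follows, since always $X\subseteq\Sigma_{\geq0}(\tilde S)$.
\end{proof}

\bigskip

\begin{proof}[Proof of Theorem \ref{key}]
We use induction on $|G|$. Keeping at most $\exp(G)$ copies of each element retains at least a proportion $\exp(G)/m$ of the terms, so we may assume $m=\exp(G)$. Put $L=\log|G|$ and $\Omega=\Omega(G)$. We may assume $|S|=\lceil kL\rceil$. The hypotheses and conclusion are invariant under translating $S$. Hence, by the induction hypothesis and $\h(S)\leq m$, we may also assume that
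\begin{equation}\label{sparse}
\mbox{each coset of a proper subgroup $H$ contains at most $k\log|H|+m$ terms.}
\end{equation}
Fix $z=e^{-1/m}$ and $y=1/z$.

\medskip
\textbf{Step 1.} We show that we may assume the following, for every $H_0\leq G$ with $\Omega(H_0)\leq L/k^7$:
\begin{equation}\label{few}
\mbox{any $\Omega+1$ cosets of $H_0$ together contain at most $12mL$ terms.}
\end{equation}
Call an $H_0$-coset \emph{large} if it contains at least $2m+2$ terms. There are none if $H_0$ is trivial. Otherwise, let $H'/H_0$ be the group they generate, and choose an irredundant generating family among them. By Lemma \ref{classes}, we may assume this family has fewer than $k^5\Omega(H_0)$ members. Then $\log|H'|\leq k^6\Omega(H_0)\leq L/k$, so by \eqref{sparse} the large cosets contain at most $L+m$ terms in all. Now \eqref{few} follows from $(2m+2)(\Omega+1)+L+m\leq12mL$.

\medskip
\textbf{Step 2.} We partition $S$ and set up two operations. By \eqref{sparse}, at least $\frac k2\log|G/H|$ terms lie outside any $H$-coset. Let $s=\lceil30\log k\rceil$. Apply Lemma \ref{sample} to the subgroups $\la(g,1)\ra\leq G\oplus C_m$, one for each term $g$, with $a=\log_2m$, $T=4s$, $\delta=\eta/4$ and $\kappa=k/3$.

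To check its hypothesis, note that the subgroups of $G\oplus C_m$ meeting $G\times\{1\}$ correspond, by intersection, to the cosets in $G$, with the same index. Any other subgroup has $w=|S|\geq\frac k2\log|G\oplus C_m|$. The required lower bound on $\kappa$ is $O(\log^4k)$.

We obtain $4s$ parts, each having at least $\frac k{16s}\log|G/H|$ terms outside every $H$-coset whenever $\log|G/H|\geq\eta L$. Let $P_1,\ldots,P_s$ be $s$ of the parts. Group the others into three sequences $P_{s+1}$, $Q_1$ and $Q_2$, of $s$ parts each. For large $C$, we have $k/(16s)\geq24\theta$.

We will maintain finite, nonempty sets $X,E\subseteq G\times\N_0$ and a subsequence $R|S$ of \emph{used} terms such that
\begin{equation}\label{inv}
X+E\subseteq\Sigma_{\geq0}(\tilde R).
\end{equation}
Initially $R=Q_1$, $X=\Sigma_{\geq0}(\tilde Q_1)$ and $E=\{0\}$. By Lemma \ref{volume}, $\log\Phi(X)\geq\log Z(G)-4\eta L$. Both of the following operations preserve \eqref{inv}.

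\emph{Dilation} by an unused term $g$ replaces $X$ by $X+\{0,\tilde g\}$ and $R$ by $Rg$. It raises $\log\Phi(X)$ by at least $\gamma_X(g)/2$.

\emph{Erosion} of length $j\leq m$ by $g$, allowed when $\gamma_X(g)\leq1/(6m)$, replaces $E$ by $E+\{0,\tilde g,\ldots,j\tilde g\}$ and $X$ by $\{x\mid x,x+\tilde g,\ldots,x+j\tilde g\in X\}$. For each deleted point $x$, some $x+i\tilde g$ with $1\leq i\leq j$ lies in $(X+\tilde g)\setminus X$. Since $z^{-i}<3$, at most a proportion $3j\gamma_X(g)\leq1/2$ of $\Phi(X)$ is deleted. So $\log\Phi(X)$ drops by at most $6j\gamma_X(g)$.

\medskip
\textbf{Step 3.} Next we erode by terms of $Q_2$ having many relations among them. Let
$$w=\log\Phi(X)-\log Z(G)+5\eta L.$$
Initially $w\geq\eta L$, and always $w\leq2L$. To \emph{test} an unused term $g$ of $Q_2$ means to perform an erosion of length $m$ by $g$ if $\gamma_X(g)\leq\min\{w,1\}/(12m)$, and a dilation by $g$ otherwise. An erosion lowers $w$ by at most $\min\{w,1\}/2$. So $w$ stays positive, and $w+\log w$ drops by at most $2$. A dilation raises $w+\log w$ by at least $1/(48m)$. Hence, as long as there have been at most $3\Omega\leq5L$ erosions, the number of dilations is at most
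$$48m(4L+10L+14\log k)\leq kL/32.$$
As $|Q_2|\geq kL/16$, more than $12mL$ of its terms remain unused. Thus, by repeated testing, we can obtain each of up to $3\Omega$ erosions while avoiding any $12mL$ terms specified just before it.

First obtain $\Omega$ erosions, the first being by $b_0$, say. Translate $S$ by $-b_0$, and apply $(x,\ell)\mapsto(x-\ell b_0,\ell)$ to $X$ and $E$. This preserves everything established so far. Since $m\tilde g=(0,m)$ for every $g$, the summand that these erosions contribute to $E$ contains
\begin{equation}\label{pad}
\{0\}\times[0,m\Omega].
\end{equation}

Now maintain a subgroup $H_0$ and a family $\mathcal B$ of terms that is irredundant modulo $H_0$, starting with $H_0=\{0\}$ and $\mathcal B=\emptyset$. Note that $|\mathcal B|\leq\Omega$. While $\Omega(H_0)\leq L/k^7$, obtain an erosion by a term $g\notin H_0+(\mathcal B\cup\{0\})$, which \eqref{few} permits, and add $g$ to $\mathcal B$. If $\mathcal B$ becomes redundant modulo $H_0$, choose a minimal redundant subfamily and adjoin its members to $H_0$. Then shrink $\mathcal B$ to a minimal family generating the same subgroup modulo the new $H_0$.

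Each such erosion enlarges $H_0$ or $H_0+\la\mathcal B\ra$, and neither group ever shrinks. So the process ends within $2\Omega$ erosions, with
\begin{equation}\label{after}
\Omega(H_0)>L/k^7\qquad\mbox{and}\qquad\log\Phi(X)\geq\log Z(G)-5\eta L.
\end{equation}
Lemma \ref{circuit} applies to the quotient given by each enlargement of $H_0$, and different enlargements involve different erosions.

\medskip
\textbf{Step 4.} We extend $H_0$ to a large subgroup $K$. Start with $K=H_0$, and put $\mu_i=2^{i-s-1}/(6m)$. In round $i=1,\ldots,s+1$, go through the terms $g$ of $P_i$, skipping those in the current $K$. If $\gamma_X(g)>\mu_i$, dilate by $g$. Otherwise, let $n$ be the order of $g$ modulo $K$, perform an erosion of length $n-1$ by $g$, and replace $K$ by $K+\la g\ra$. Let $q_i$ be the value of $\log|G/K|$ after round $i$, with $q_0=\log|G/H_0|$. Stop early if some round ends with $q_i<\eta L$.

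Since $n\leq\theta\log n$, the erosions of round $i$ lower $\log\Phi(X)$ by at most $6\theta\mu_iq_{i-1}$. For $i=1$, this is at most $3\cdot2^{-s}L\leq\eta L$. On the other hand, every term of $P_i$ that is outside $K$ at the end of round $i$ was used in a dilation. If $q_i\geq\eta L$ and $i\leq s$, these dilations raise $\log\Phi(X)$ by at least
$$24\theta q_i\cdot\mu_i/2=6\theta\mu_{i+1}q_i,$$
which covers the loss in the next round. If $q_{s+1}\geq\eta L$, the dilations of the last round raise it by at least $\frac k{16}q_{s+1}/(12m)\geq4q_{s+1}$. Whether or not the final $q_i$ is less than $\eta L$, it follows from \eqref{after} that
\begin{equation}\label{large}
\log\Phi(X)\geq\log Z(G)-10\eta L+4\log|G/K|.
\end{equation}
As $\Phi(X)\leq|G|Z(G)$, this forces $\log|K|\geq L/2$. So $K$ is nontrivial and $|S|\leq3k\log|K|$.

\medskip
\textbf{Step 5.} It remains to show that $\Sigma_\ell(S)$ contains a $K$-coset for $\ell=\dd^*(K)$. Steps 3 and 4 built a series of subgroups ending in $K$. Represent each $x\in K$ along this series, using the representations of Lemma \ref{circuit} in the quotients from Step 3, and the multiples $0,g,\ldots,(n-1)g$ in those from Step 4. Let $\lambda(x)$ be the total length. By \eqref{pad} and $\ell\leq m\Omega$,
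\begin{equation}\label{inE}
(x,j)\in E\quad\mbox{whenever }x\in K\mbox{ and }\lambda(x)\leq j\leq\ell.
\end{equation}
The sum of $y^{\lambda(x)}$ over $K$ is the product of the corresponding sums over the quotients. By Lemma \ref{circuit} and \eqref{after}, it is at most $e^{-L/k^{12}}\prod[n_v]_y$, where the $n_v$ are the orders of the quotients in a series for $K$ with cyclic quotients. The function $\log[e^u]_y$ is convex in $u$, since its derivative is $t/(1-e^{-t})$ with $t=e^u/m$. So Lemma \ref{major} and the identity $z^{n-1}[n]_y=[n]_z$ give
\begin{equation}\label{small}
[\infty]_z\sum_{x\in K}z^{\ell-\lambda(x)}\leq e^{-L/k^{12}}Z(K).
\end{equation}

By \eqref{large}, there is a $K$-coset such that the part $X_0$ of $X$ lying over it has $\Phi(X_0)\geq e^{-10\eta L}Z(K)$. Suppose an element $x_0$ of this coset is not in $\Sigma_\ell(S)$. By \eqref{inv} and \eqref{inE}, every $(x,j)\in X_0$ then has $j>\ell-\lambda(x_0-x)$. Hence $\Phi(X_0)$ is at most the left side of \eqref{small}. This is impossible, since $10\eta<k^{-12}$. So the theorem holds with $U=S$.
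\end{proof}

\bigskip

\begin{proof}[Proof of Theorem \ref{main}]
Put $L=\log|G|$ and $c=1500+4C$, and fix $a_0\in A$. We will factor $S=S_0S_1S_2S_3S'$.

\medskip
\textbf{Step 1.} We reserve terms that can cancel any later choice. Apply Lemma \ref{homog} in $G\oplus C_m$ to the sets $\{0\}\cup((A\cdot s)\times\{1\})$, one for each term $s$ of $S$. This gives $S_0|S$ with $|S_0|\leq1000mL$ such that
\begin{equation}\label{cancel}
x\in\Sigma_u(A,SS_0^{-1})\quad\Longrightarrow\quad-x\in\Sigma_{u'}(A,S_0)\mbox{ for some }u'\equiv-u\pmod m.
\end{equation}

\medskip
\textbf{Step 2.} We use the freedom in the weights. Apply Lemma \ref{homog} to the sets $(A-a_0)\cdot s$, for the terms $s$ of $SS_0^{-1}$. This gives $H_1\leq G$ and $S_1|SS_0^{-1}$ with $|S_1|\leq500mL$, such that $\Sigma_{|S_1|}(A,S_1)$ contains an $H_1$-coset and all remaining terms lie in the subgroup
$$G_1=\{g\in G\mid(A-a_0)\cdot g\subseteq H_1\}\geq H_1.$$
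Every weight acts on $G_1/H_1$ as multiplication by $a_0$. This map is injective since $\gcd(A)=1$. It is therefore an automorphism of every subquotient $K$ of $G_1/H_1$, and for such $K$ we have $\dd_A(K)=\dd(K)\geq\dd^*(K)$.

\medskip
\textbf{Step 3.} We maintain a subgroup $H$ with $H_1\leq H\leq G_1$, a subsequence $S_2|S(S_0S_1)^{-1}$ and an integer $\ell$ such that
\begin{equation}\label{state}
\begin{gathered}
|S_2|\leq3k\log|H|,\qquad 0\leq\ell\leq\dd_A(H),\\
\Sigma_{|S_1S_2|-\ell}(A,S_1S_2)\mbox{ contains an $H$-coset.}
\end{gathered}
\end{equation}
Initially $H=H_1$, $S_2$ is empty and $\ell=0$.

Suppose the image of $S(S_0S_1S_2)^{-1}$ in $G_1/H$ satisfies the conclusion of Theorem \ref{key}, with subgroup $H'/H$, subsequence $U$ and integer $\ell'$. Taking complements, the sums of $|U|-\ell'$ terms of $U$ also cover a coset of $H'/H$. They still do so when all terms receive the weight $a_0$. By Step 2 and \eqref{super}, we have $\ell+\ell'\leq\dd_A(H')$. Thus \eqref{state} holds for $H'$, $S_2U$ and $\ell+\ell'$. Repeat this as long as possible.

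At the end, at most one $H$-coset contains $m$ or more of the remaining terms. Indeed, if $g,g'\in G_1/H$ were two such cosets and $g-g'$ had order $d$, then $\Sigma_{d-1}(g^{d-1}g'^{\,d-1})$ would be a coset of $\la g-g'\ra$, and we could continue. Let $S'$ consist of the remaining terms in a most frequent $H$-coset, and let $S_3$ consist of the other remaining terms. By Theorem \ref{key}, $|S_3|<kL$. Hence
$$|S_0S_1S_2S_3|<cmL\leq n.$$
In particular, $S'$ is nonempty. Let $\alpha$ be one of its terms and let $\beta=a_0\alpha$. Every term $s$ of $S'$ satisfies $s\in\alpha+H$ and $A\cdot s\subseteq a_0s+H_1\subseteq\beta+H$.

\medskip
\textbf{Step 4.} Finally, we adjust the length to $n$. By \eqref{state} and \eqref{cancel}, we can fix a weighted subsequence of $S_0$ which, together with a variable weighted choice of $|S_1S_2|-\ell$ terms of $S_1S_2$, represents every element of $H$, the total number $j$ of terms being divisible by $m$. So these $j$-term sums cover $j\beta+H$.

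Among any $\D_A(G/H)$ terms there are $s_1,\ldots,s_t$, with $t\geq1$, and weights $a_i\in A$ such that $\sum a_i(s_i-\alpha)\in H$, that is, $\sum a_is_i\in t\beta+H$. Append such blocks from the unused terms of $S_0S_3$ until at most $\dd_A(G/H)$ of these are left. With $j$ now denoting the new total, the sums still cover $j\beta+H$, and $j<n$. By \eqref{super},
$$j+|S'|\geq|S|-\ell-\dd_A(G/H)\geq|S|-\dd_A(G)\geq n.$$
Appending any $n-j$ terms of $S'$, with arbitrary weights, gives $n\beta+H\subseteq\Sigma_n(A,S)$.
\end{proof}

\end{document}
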